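\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact crossover from retardation to highly viscous flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Buchenau's theory of the highly viscous flow joins a Kohlrausch tail of reversible Eshelby transitions to an irreversible flow process by means of an approximate cutoff and a separate normalization. Here both parts are derived from one master equation on a tree of inherent states, which keeps the five-dimensional shear misfit and the exponential barrier density and adds structural energy differences. The equation is solved exactly, including all back-jumps, for every Kohlrausch exponent $0<\beta<1$. The complex compliance follows from one scalar equation, and the continuity relation between tail, viscosity and recoverable compliance is obtained in closed form. The solution also gives the structural susceptibility in terms of the shear spectrum without a further parameter, a terminal stretching exponent $(1+\beta)/2$, and the creep at arbitrary stress. The earlier irreversible spectrum is the limit $\beta\to1$.
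\end{abstract}

\maketitle

\section{Introduction}

The shear compliance of an undercooled liquid has an elastic part $1/G$, a retarded part, and a viscous part $t/\eta$. Like the dielectric response \cite{nielsen}, the retarded part begins with a Kohlrausch power $t^\beta$, with $\beta$ close to 1/2. In the energy landscape, retardation is due to jumps which are later undone, and flow to jumps which are not. Whether a jump is undone depends on all exits of the state into which it leads, on the exits of their end states, and so on. A theory of the crossover has to sum this hierarchy.

The descriptions in use do not sum it in closed form. The Barlow-Erginsav-Lamb equation \cite{bel} and the equivalent-circuit model \cite{circuit} are empirical. The random barrier model has been applied to shear data \cite{bier}, with a curve taken from simulations or approximations \cite{rbm}. The cavity equations for trap models on sparse networks are exact, but their general solution is numerical \cite{marg,tapias}.

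The most detailed picture is Buchenau's theory of Eshelby \cite{eshelby} transitions between states with different shear misfits \cite{bu1,bu2,bu3,bu4}. It describes many shear spectra with only $G$, $\eta$ and $\beta$. Its flow part, however, is calculated without back-jumps. The reversible part is attached with a cutoff, which is a Fermi function in Ref.~\cite{bu3} and a stretched exponential in the later Ref.~\cite{bu4}. Other relaxation functions need an additional cutoff time.

The present paper sums the hierarchy exactly, for a landscape without closed loops built from the ingredients of that theory. No jump is declared reversible or irreversible in advance. The method goes back to Cizeau and Bouchaud \cite{cb}, who closed the tree recursion for L\'evy matrices with a stable distribution (see Ref.~\cite{bcc} for a rigorous treatment). For master equations with symmetric rates, the diagonal terms spoil this simple closure, and one is left with an equation for a whole distribution \cite{camp}. The new point is that a broad distribution of asymmetries restores the closure, and that the fluidity then factorizes.

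Section II recalls the previous theory, defines the landscape and derives the results. Section III compares them to published fits and relaxation times. Section IV discusses the assumptions and concludes.

\section{Exact shear relaxation spectrum}

\subsection{Summary of previous work}

A region of volume $V$ has a five-dimensional shear misfit $e$, with the elastic energy $e^2k_BT$ and the thermal distribution $p(e)=\pi^{-5/2}\exp(-e^2)$. The states have a constant density in $e$, and a jump from $e_0$ to $e$ carries the rate factor $\exp((e_0^2-e^2)/2)$. The escape rate from a state is then proportional to \cite{bu1}
\begin{equation}\label{u}
u=\exp(e^2/2),\qquad \langle u^q\rangle=(1-q/2)^{-5/2}\quad(q<2).
\end{equation}
The lifetimes are $4\sqrt2\,\tau_c/u$, where $1/\tau_c$ is the mean jump rate. Ref.~\cite{bu1} obtains $\tau_c=8\tau_M$, with the Maxwell time $\tau_M=\eta/G$.

The main result of Ref.~\cite{bu3} is the compliance
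\begin{align}
GJ(\omega)&=1+\int\frac{l_K(v)\,dv}{1+i\omega\tau_c\exp(v)}+\frac1{i\omega\tau_M},\label{old}\\
l_K(v)&=(1+0.115\beta-1.18\beta^2)\frac{\exp(\beta v)}{1+\exp(1.19v)}.\nonumber
\end{align}
The factor $\exp(\beta v)$ is the density of barriers $v$, in units of $k_BT$. The Fermi function approximates the decay of the regions, and the prefactor comes from a numerical matching to the flow.

\subsection{The landscape}

Let the inherent states of a region form a tree. The initial state has a thermal misfit. The exits of a state with misfit $e_0$ are a Poisson process with the density
\begin{equation}\label{dn0}
dn=n_0\exp(\beta v+\Delta_s/2)\,dv\,d\Delta_s\,d^5e,\qquad 0<\beta<1.
\end{equation}
Each exit leads to a new state, which has the way back and its own independent exits. Here $e$ is the new misfit and $\Delta_s$ the structural energy difference in units of $k_BT$, which Ref.~\cite{bu1} neglected. The barrier $v$ is counted from the mean of the two minima. The forward and backward rates are
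\begin{equation}
k=r_0\exp(-v-\Delta/2),\qquad k'=r_0\exp(-v+\Delta/2),
\end{equation}
with the total asymmetry $\Delta=\Delta_s+e^2-e_0^2$.

The factor $\exp(\Delta_s/2)$ contains no new parameter. It is the Boltzmann factor of the initial state for pairs with a constant density in $\Delta_s$ at a given mean energy. It is also the only exponential in $\Delta_s$ which makes the equilibrium flux $p(e_0)k\,dn$ symmetric under a reversal of the jump.

Each transition changes the stress-free shear angle of the region by a step $\delta$, and its back-jump changes it by $-\delta$. The steps are independent of each other and of the other variables. Their distribution is symmetric and has finite exponential moments. As in Eq.~(\ref{old}), compliances are additive: the regions fill the sample, and each one feels the applied stress.

The transformation from $(v,\Delta_s)$ to $(\ln k,\ln k')$ has unit Jacobian, so
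\begin{equation}\label{dn}
dn=\kappa\,u(e_0)u(e)p(e)\,k^{-1-\alpha}k'^{-\alpha}\,dk\,dk'\,d^5e,
\end{equation}
with $\kappa=\pi^{5/2}n_0r_0^\beta$ and
\begin{equation}
\alpha=\frac{1+\beta}2.
\end{equation}
Apart from the explicit moments in Eq.~(\ref{u}), only two properties of $u$ will be used: its lowest value is 1, and $\langle u^{1/\alpha}\rangle$ is finite. The results therefore extend to any other distribution of $u$ with these properties.

The density (\ref{dn}) is not integrable. To define the dynamics, keep only transitions for which $k/r_0$ and $k'/r_0$ lie between $1/\Lambda$ and $\Lambda$, and for which both values of $u$ are below $\Lambda$. The mean number of exits is then bounded by some $m$. There are on average at most $m^n$ paths of $n$ steps, so the probability to get $n$ steps away within the time $t$ is at most $(m\Lambda r_0t)^n/n!$. The process is thus well defined.

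All results below refer to the limit $\Lambda\to\infty$, appropriate when the flow is many decades slower than the attempt frequency. Brackets denote the average over the landscape and the thermal misfit.

\subsection{Back-jumps}

Stop the motion at a random time $t_s$, exponentially distributed with the rate $s>0$. Let $Y$ be the stopping rate per unit time spent in a given state, counting stops in the state itself and during excursions into its branches. After a jump into state $j$, the stop precedes the back-jump with the probability $Y_j/(Y_j+k_j')$. Therefore
\begin{equation}\label{rec}
Y=s+\sum_j\frac{k_jY_j}{Y_j+k_j'}.
\end{equation}
The mean time spent in the initial state before $t_s$ is $1/Y$.

Cutting the tree at the depth $n$ gives the $n$th iterate of Eq.~(\ref{rec}), starting from $Y=s$. At fixed $\Lambda$ the iterates converge to the true $Y$, because the probability to reach the depth $n$ before $t_s$ goes to zero. They increase with both $n$ and $\Lambda$. The two limits can therefore be interchanged, and we may iterate with the full density (\ref{dn}).

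The sum in Eq.~(\ref{rec}) runs over a Poisson process. At fixed $e_0$, this implies \cite{last}
\begin{equation*}
-\ln\langle e^{-\lambda(Y-s)}\rangle_{e_0}=\int dn\,\big\langle1-e^{-\lambda kY_j/(Y_j+k')}\big\rangle_e .
\end{equation*}
Both rate integrals are elementary:
\begin{align*}
\int_0^\infty(1-e^{-xk})k^{-1-\alpha}dk&=\frac{\Gamma(1-\alpha)}\alpha\,x^\alpha,\\
\int_0^\infty\frac{k'^{-\alpha}dk'}{(1+k'/Y)^\alpha}&=\frac{\Gamma(1-\alpha)\Gamma(\beta)}{\Gamma(\alpha)}\,Y^{1-\alpha}.
\end{align*}
Thus $Y-s$ has a one-sided stable distribution,
\begin{equation}\label{phi}
\phi(\lambda)\equiv\langle e^{-\lambda Y}\rangle_e=\exp(-\lambda s-uz\lambda^\alpha),
\end{equation}
with
\begin{equation}\label{z}
z=\frac{CM}{\Gamma(1+\alpha)},\qquad M=\langle uY^{1-\alpha}\rangle,
\end{equation}
and $C=\kappa\,\Gamma(1-\alpha)^2\Gamma(\beta)$. The branches enter only through the number $M$.

The first of the two integrals, with $\alpha$ replaced by $1-\alpha$, expresses $Y^{1-\alpha}$ through exponentials. One iteration therefore replaces $M$ by
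\begin{equation}\label{F}
F(s,M)=\frac{1-\alpha}{\Gamma(\alpha)}\int_0^\infty\lambda^{\alpha-2}\langle u(1-\phi)\rangle\,d\lambda .
\end{equation}
This function is increasing and concave in $M$. It has the boundary values
\begin{equation}\label{bv}
F(s,0)=\langle u\rangle s^{1-\alpha},\qquad F(0,M)=\frac{Bz^\gamma}{\Gamma(\alpha)},
\end{equation}
where
\begin{equation}
\gamma=\frac{1-\alpha}\alpha<1,\qquad B=\Gamma(\beta/\alpha)\langle u^{1/\alpha}\rangle.
\end{equation}
Moreover, $F(s,M)$ lies between the larger of the two boundary values and their sum. It follows that $M=F(s,M)$ has exactly one positive solution $M(s)$ for each $s\ge0$, which attracts all positive starting values. It also follows that $M(s)\to M(0)>0$ for $s\to0$, and $M(s)\simeq\langle u\rangle s^{1-\alpha}$ for $s\to\infty$.

Define a time $\tau_\infty$ by $z(0)=\tau_\infty^{-\alpha}$. A jump into a state with misfit $e$ and back rate $k'$ is eventually undone with the probability
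\begin{equation}\label{undo}
\Big\langle\frac{k'}{k'+Y(0)}\Big\rangle_e=\int_0^\infty\exp\Big[-x-u\Big(\frac x{k'\tau_\infty}\Big)^\alpha\Big]dx .
\end{equation}
This is the exact form of the crossover from reversible to irreversible jumps.

The order of the limits $s\to0$ and $\Lambda\to\infty$ does not matter. At $s=0$, $Y$ is the rate of escape to infinity. It increases with $\Lambda$ to a solution of Eq.~(\ref{rec}), for which $M$ is either 0 or $M(0)$. To exclude 0, keep only exits with $u\le2$ and $|\Delta|\le1$. For large $\Lambda$, they contain a Galton-Watson tree with a mean offspring number above 3. The equilibrium flux through its transitions at the depth $n$ is at least a constant times $\exp(-n)$. Such a walk is transient whenever the tree is infinite \cite{lyons}, and adding transitions preserves transience.

\subsection{Shear compliance}

Let $N(t)$ be the mean number of transitions on the direct path from the initial state to the state at time $t$. It counts the jumps which have not been undone. We need
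\begin{equation}
D(s)=s^2\int_0^\infty e^{-st}N(t)\,dt,
\end{equation}
which is $s$ times the mean path length at $t_s$. The calculation is done at finite $\Lambda$.

Give each state its Boltzmann weight $w$, which changes by the factor $k/k'$ in a jump. A chain of $n$ transitions from the initial state 0 to a state $i$ has the density
\begin{equation*}
p(e_0)\prod_{l=1}^n\kappa\,u(e_{l-1})u(e_l)p(e_l)\frac{(k_lk_l')^{-\alpha}}{k_l}.
\end{equation*}
The side branches of the chain are independent and depend only on the local misfits (Mecke formula \cite{last}). Reading the chain backward multiplies its density by $\prod k_l/k_l'=w_i/w_0$. Consequently
\begin{equation}\label{mt}
\Big\langle\sum_iR(0,i)\Big\rangle=\Big\langle\sum_i\frac{w_i}{w_0}R(i,0)\Big\rangle
\end{equation}
for any nonnegative function $R$ of the landscape and two of its states. This is a weighted form of the mass transport principle \cite{al}.

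Take for $R(i,l)$ the probability that a region starting in $i$ is found at $t_s$ strictly beyond $l$, as seen from $i$. The left side of Eq.~(\ref{mt}) is then $D/s$. The right side is a sum over the exits $j$ of state 0. Removing such an exit splits the tree into a part $\mathcal A$ containing 0 and a part $\mathcal B$ containing $j$. Let $Y$ and $Y'$ be the stopping rates of 0 and $j$ within these parts. The exit contributes
\begin{equation*}
\rho\sum_{i\in\mathcal A}\frac{w_i}{w_0}\,q_i ,
\end{equation*}
where $q_i$ is the probability to reach 0 from $i$ before $t_s$, and $\rho$ is the probability to stop in $\mathcal B$ when starting from 0.

A motion confined to $\mathcal A$ and starting in $i$ stops in 0 with the probability $q_is/Y$. By detailed balance, these probabilities add up to one when weighted with $w_i/w_0$. The sum is therefore $Y/s$.

If $\rho'$ is the probability to stop in $\mathcal B$ when starting from $j$, then
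\begin{equation*}
\rho=\frac{k\rho'}{Y+k},\qquad\rho'=\frac{Y'+k'\rho}{Y'+k'}.
\end{equation*}
Solving for $\rho$ and summing over the exits, one finds
\begin{equation}\label{Dint}
D(s)=\Big\langle\int\frac{k\,dn}{1+k/Y+k'/Y'}\Big\rangle .
\end{equation}
At given misfits, $Y$ and $Y'$ are independent, and each is distributed like the $Y$ of Eq.~(\ref{rec}). The expression increases with $\Lambda$, so the cutoff can be removed. With
\begin{equation*}
\int_0^\infty\!\!\int_0^\infty\frac{(xx')^{-\alpha}\,dx\,dx'}{1+x+x'}=\Gamma(1-\alpha)^2\Gamma(\beta),
\end{equation*}
the average factorizes:
\begin{equation}\label{D}
D(s)=CM(s)^2 .
\end{equation}

Now switch on a shear stress $\sigma$ at $t=0$, and set $f=\sigma V/k_BT$. The asymmetry changes by $-f\delta$. With the saddle point halfway between the minima, $k$ is multiplied by $\exp(f\delta/2)$ and $k'$ by $\exp(-f\delta/2)$. The cutoff is understood to act on these new rates.

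Written in the new rates, Eq.~(\ref{dn}) keeps its form and acquires the factor $\exp(f\delta/2)$. The stress thus has only two effects. It multiplies $\kappa$ by $c=\langle\exp(f\delta/2)\rangle$, and it biases the steps to the mean value $2\,d\ln c/df$. The steps remain independent of the rates. Since $\kappa$ has the dimension of a rate to the power $\beta$, the mean shear angle is
\begin{equation}\label{creep}
\epsilon(t)=\frac\sigma G+2\,\frac{d\ln c}{df}\,N\big(c^{1/\beta}t\big)
\end{equation}
at any stress, with the zero-stress function $N$.

To first order in $\sigma$, this gives $GJ(t)=1+gN(t)$, with the coupling constant
\begin{equation}\label{g}
g=\frac{GV\langle\delta^2\rangle}{2k_BT}.
\end{equation}
Hence $GJ(\omega)=1+gD(i\omega)/i\omega$, and $1/\tau_M=gD(0)$. Equations (\ref{z}), (\ref{bv}) and (\ref{D}) give $D(0)=\alpha B/\tau_\infty$, so
\begin{equation}\label{tinf}
\tau_\infty=\alpha Bg\,\tau_M .
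\end{equation}

With $y=M(s)/M(0)$ and $s=i\omega$, the full spectrum is
\begin{equation}\label{main}
GJ(\omega)=1+\frac{y^2}{i\omega\tau_M},
\end{equation}
where $y$ solves
\begin{equation}\label{y}
y=\frac{1-\alpha}B\int_0^\infty\lambda^{\alpha-2}\big\langle u\big(1-e^{-\lambda s\tau_\infty-uy\lambda^\alpha}\big)\big\rangle\,d\lambda .
\end{equation}
These two equations take the place of Eq.~(\ref{old}).

To justify the step to imaginary $s$, recall that complete Bernstein functions are closed under sums, powers between 0 and 1, the operation $1/(1/f_1+1/f_2)$, and pointwise limits \cite{ssv}. By Eqs.~(\ref{rec}) and (\ref{Dint}), $Y$, $M$ and $D$ belong to this class. They are therefore analytic off the negative axis, and Eq.~(\ref{main}) has a positive retardation spectrum. The iteration of Eq.~(\ref{y}) from $y=0$ stays in the class, so by Vitali's theorem it also converges at $s=i\omega$.

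\subsection{Structural relaxation}

Let $\Phi(t)$ be the probability to find the region in its initial state. It is the normalized correlation function of any quantity whose values in different states are uncorrelated and independent of the rates. Its Laplace transform and the normalized susceptibility are
\begin{equation}\label{Phi}
\hat\Phi(s)=\Big\langle\frac1Y\Big\rangle=\int_0^\infty\langle\phi\rangle\,d\lambda,\qquad\chi=1-s\hat\Phi .
\end{equation}
The mean structural relaxation time is
\begin{equation}\label{ts}
\tau_s=\hat\Phi(0)=\Gamma(1+1/\alpha)\langle u^{-1/\alpha}\rangle\,\tau_\infty .
\end{equation}
It is finite, so $\chi(0)=1$.

The susceptibility is tied to $D$ by an identity. Integrating $-\partial\phi/\partial\lambda=(s+\alpha uz\lambda^{\alpha-1})\phi$ and comparing with the $s$-derivative of Eq.~(\ref{F}), one has
\begin{equation*}
\chi=\alpha z\int_0^\infty\lambda^{\alpha-1}\langle u\phi\rangle\,d\lambda=\frac{CM}{1-\alpha}\,\partial_sF .
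\end{equation*}
The scaling $F(xs,x^\alpha M)=x^{1-\alpha}F(s,M)$ implies, at the solution,
\begin{equation*}
\alpha(1-\partial_MF)=\beta+\frac sM\,\partial_sF>0 .
\end{equation*}
So $M(s)$ is differentiable, with $M'(1-\partial_MF)=\partial_sF$. Inserting these relations into $D'=2CMM'$ gives
\begin{equation}\label{ode}
D'\Big(\beta+\frac{1-\beta}2\,\frac{s\chi}D\Big)=\frac{1-\beta^2}2\,\chi .
\end{equation}
The distribution of the misfits has dropped out.

\subsection{Continuity relation}

Write the recoverable compliance as $J_0=1/G+J_r$. Then $GJ_r=gD'(0)$, and the limit $s\to0$ of Eq.~(\ref{ode}) yields
\begin{equation}\label{J0}
GJ_0=1+g\,\frac{1-\beta^2}{2\beta}.
\end{equation}

At high frequency, $y\simeq\Gamma(\alpha)\langle u\rangle(s\tau_\infty)^{1-\alpha}/B$. This is the Kohlrausch tail $GJ-1\simeq a(i\omega\tau_M)^{-\beta}$, with $a=(\alpha g)^{1-\beta}\Gamma(\alpha)^2\langle u\rangle^2/B^{1+\beta}$. Eliminating $g$ with Eq.~(\ref{J0}), one obtains the continuity relation
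\begin{equation}\label{cont}
a=h\,\frac{\Gamma(\alpha)^2}{\Gamma(\beta/\alpha)^{1+\beta}}\Big(\frac{\beta\,GJ_r}{1-\beta}\Big)^{1-\beta},
\end{equation}
where
\begin{equation}
h=\frac{\langle u\rangle^2}{\langle u^{1/\alpha}\rangle^{2\alpha}}=32\Big(\frac\beta{1+\beta}\Big)^{5(1+\beta)/2}.
\end{equation}
The last form holds for the thermal misfits of Eq.~(\ref{u}). For any distribution of $u$, Jensen's inequality gives $h\le1$, with equality for a constant $u$. Equation (\ref{cont}) with $h=1$ is thus a sharp upper bound on the tail.

The coupling constant can also be eliminated from Eq.~(\ref{ode}). In terms of the measurable fluidity $\psi(s)=s(J-1/G)=gD/G$,
\begin{equation}\label{chi}
\chi(s)=\frac{(1+\beta)\,\psi'(s)/J_r}{1+\beta-s\psi'(s)/\psi(s)} .
\end{equation}
The shear spectrum determines the structural one at all frequencies, with no additional time constant.

For $\beta\to1$, one has $y\to1$ and $B\to\langle u\rangle=4\sqrt2$. The retardation (\ref{J0}) vanishes, and Eq.~(\ref{Phi}) becomes $\Phi(t)=\langle\exp(-ut/\tau_\infty)\rangle$ with $\tau_\infty=4\sqrt2/D(0)$. This is the lifetime distribution of Ref.~\cite{bu1}, with $\tau_c=1/D(0)$.

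\subsection{Terminal stage}

For $\beta<1$, the structural relaxation ends with a second Kohlrausch exponent:
\begin{equation}\label{term}
\ln\Phi(t)\simeq-(t/\tau_\infty)^{(1+\beta)/2},\qquad t\to\infty .
\end{equation}

To prove this, set $\tau_\infty=1$. As a Bernstein function growing less than linearly, $y$ has the form $1+\int(1-e^{-st})\mu(dt)$ with a positive measure $\mu$. Let $X$ be the sum of the points of a Poisson process with the density $u\lambda^\alpha\mu$, and let $P(dt)$ be the distribution of $\lambda+X$. Then $\phi$ is $\exp(-u\lambda^\alpha)$ times the Laplace transform of $P$. Equations (\ref{Phi}) and (\ref{y}) become
\begin{align}
\Phi(t)\,dt&=\int_0^\infty d\lambda\,\big\langle e^{-u\lambda^\alpha}P(dt)\big\rangle,\label{Pt}\\
\mu(dt)&=\frac{1-\alpha}B\int_0^\infty d\lambda\,\lambda^{\alpha-2}\big\langle ue^{-u\lambda^\alpha}P(dt)\big\rangle.\label{mu}
\end{align}

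For the upper bound, choose $0<b<1$ and $0<W<1-b$. The function $\theta(t)=\min(\xi t,bt^\alpha)$, with $\xi>0$, is subadditive. Suppose that
\begin{equation}\label{W}
\int(e^\theta-1)\,d\mu\le W .
\end{equation}
The Poisson formula then gives $\int e^\theta dP\le\exp(\theta(\lambda)+uW\lambda^\alpha)$. For the measure produced by the right side of Eq.~(\ref{mu}), the integral in (\ref{W}) is therefore at most
\begin{equation*}
H=\frac{1-\alpha}B\int_0^\infty\lambda^{\alpha-2}\big\langle ue^{-u\lambda^\alpha}\big(e^{\theta(\lambda)+uW\lambda^\alpha}-1\big)\big\rangle\,d\lambda .
\end{equation*}
Replacing $\theta$ by $ub\lambda^\alpha$ gives an integrable majorant. Hence $H\to1-(1-W)^\gamma<W$ for $\xi\to0$.

Fix $\xi$ such that $H\le W$. The iteration of Eq.~(\ref{y}) from $y=1$, that is from $\mu=0$, then preserves the bound (\ref{W}). By Fatou's lemma, the bound holds for the solution. Equation (\ref{Pt}) now gives
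\begin{equation*}
\int_0^\infty e^{\theta(t)}\Phi(t)\,dt\le\int_0^\infty e^{-(1-W-b)\lambda^\alpha}d\lambda<\infty .
\end{equation*}
Because of detailed balance, $\Phi$ is a mixture of exponentials and decreases. Thus $\ln\Phi\le-(b-o(1))t^\alpha$ for every $b<1$.

For the lower bound, use $X\ge0$ and the fact that $u$ comes arbitrarily close to 1:
\begin{equation*}
\int_t^\infty\Phi\,dt'\ge\int_t^\infty\langle e^{-u\lambda^\alpha}\rangle\,d\lambda=e^{-(1+o(1))t^\alpha}.
\end{equation*}
By the upper bound, times beyond $2t$ contribute negligibly to the left side. The remainder is at most $t\Phi(t)$, which completes the proof of Eq.~(\ref{term}).

The bound (\ref{W}) also shows that all derivatives of $y$ are finite at $s=0$. All moments of the retardation spectrum therefore exist. In Eq.~(\ref{old}), already the first moment diverges for $\beta\ge0.19$.

\section{Comparison to experiment}

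No new fits are reported here. The comparison uses published parameters and the closed formulas at $\beta=1/2$, where $B=21.11$ and $h=0.520$.

The coupling constant can be estimated by identifying the step with the change of the misfit. With $e^2=GV\epsilon^2/4k_BT$ for a misfit angle $\epsilon$ \cite{bu1}, Eq.~(\ref{g}) gives $g=(2/5)\langle|e-e_0|^2\rangle$. Two independent thermal misfits give $g=2$. The rate-weighted average of Ref.~\cite{bu1} gives $g=4$; that paper adds a further factor of two for the surroundings, which is not included here. With $g$ fixed, Eq.~(\ref{main}) has the same three parameters as Eq.~(\ref{old}). Table~\ref{tab} compares the two.

\begin{table}[b]
\caption{Characteristic numbers at $\beta=1/2$. In the last column, the two times are the longest and the mean lifetime of the irreversible states.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $g=2$ & $g=4$ & Ref.~\cite{bu3}\\ \hline
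$a$ & 0.61 & 0.86 & 0.85\\
$GJ_0$ & 2.5 & 4.0 & 3.08\\
$\tau_\infty/\tau_M$ & 32 & 63 & 45\\
$\tau_s/\tau_M$ & 10.5 & 21.0 & 16.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the vacuum pump oils DC704 and PPE, the fits in Ref.~\cite{bu2} give $\beta$ between 0.48 and 0.50, and $GJ_0$ between 2.43 and 2.80. By Eq.~(\ref{J0}), this corresponds to $g$ between 1.9 and 2.4, close to the lower estimate.

A test which does not depend on $g$ follows from Eqs.~(\ref{tinf}), (\ref{ts}) and (\ref{J0}):
\begin{equation}
\tau_s=7.01\,\eta J_r .
\end{equation}
The fitted compliances give $\tau_s/\tau_M$ from 11.8 to 12.6 in DC704, and from 10.0 to 11.7 in PPE. The measured dynamic heat capacity times are $13.4\,\tau_M$ and $12.3\,\tau_M$ \cite{jak,bu1}. These are peak times rather than mean times, so the agreement within twenty percent is only indicative. The dielectric times, $3.8\,\tau_M$ and $5.6\,\tau_M$, are shorter. The dipole moment of these liquids is evidently not described by $\Phi$ with the full misfit distribution.

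The continuity relation (\ref{cont}) reads $a^2/GJ_r=0.908\,h^2$, which is 0.25 for thermal misfits. Equation (\ref{old}) has the value 0.35, and the four-parameter fits of Ref.~\cite{bu2} give about 0.6 to 0.7. The ratio thus depends strongly on the fit function. All these values obey the upper bound 0.908, but they exceed 0.25. This points to a narrower effective distribution of $u$, as one expects if neighboring transitions change the misfit of a region \cite{bu4}. A direct fit of Eq.~(\ref{main}) is needed to settle the point.

Equation (\ref{creep}) makes a prediction outside the linear range. For Gaussian steps, it reduces to an exact time-stress superposition,
\begin{equation}
\frac{\epsilon(t)}\sigma=J\big(t\,e^{\sigma^2/\sigma_0^2}\big),\qquad\sigma_0^2=\frac{2(1-\beta^2)k_BT}{J_rV}.
\end{equation}
The viscosity falls as $\exp(-\sigma^2/\sigma_0^2)$, while the shape of the creep curve does not change. A measurement of $\sigma_0$ would give the volume of the regions.

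\section{Discussion and conclusions}

\subsection{Assumptions}

The results of Section II are exact for the landscape of Section II.~B. Three properties of that landscape are idealizations.

The first is the absence of loops. It means that every transition renews the other exits of the region. Rearrangements which can occur in either order are left out, and so are secondary relaxations.

The second is the independence of the steps, from each other and from the misfits. It stands for the relaxation of the surroundings, without which the steps $e-e_0$ would cancel along a path and there would be no flow. That relaxation is not calculated here, which is why $g$ is only estimated. Equations (\ref{cont}) and (\ref{chi}) do not contain $g$.

The third is that the exits do not depend on the structural energy of a state. This is reasonable when the energy fluctuations of a region are much larger than $k_BT$. It excludes nonlinear aging and structural changes in prolonged flow.

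\subsection{Kohlrausch exponents}

The exponent $\beta$ enters through the barrier density. Ref.~\cite{bu3} attributes its value to the crossing energies of soft modes, and the present paper does not improve on that part of the theory.

The second exponent, $(1+\beta)/2$, is a consequence of the solution. A state has on average a number of exits with forward rates above $k$ which scales as $k^{-\alpha}$, so rare states without fast exits survive beyond any fixed time. This replaces the longest lifetime of Ref.~\cite{bu3} by the stretched decay (\ref{term}), with the exponent 3/4 for $\beta=1/2$. The aging data in squalane \cite{niss} have been interpreted in terms of a terminal relaxation time \cite{bu3,bu4}. Whether they are also compatible with Eq.~(\ref{term}) has not been tested.

\subsection{Conclusions}

On a tree of Eshelby transitions with an exponential barrier density and a broad distribution of asymmetries, the master equation can be solved exactly. Retardation and flow then follow from one equation, without a cutoff function, a relative weight of reversible jumps, or a numerical normalization. The solution contains the earlier lifetime distribution as a limit and gives the continuity relation in closed form. It goes beyond the earlier theory by fixing the structural spectrum from the shear spectrum, by determining the terminal decay, and by describing the creep at arbitrary stress.

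\end{document}
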